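\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\oK}{\overline K}
\newcommand{\oi}{\overline\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\title[Eulerian values at places of arbitrary degree]{Eulerian multiple zeta values at places of arbitrary degree}
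\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung, Ngo Dac and Pellarin proved that a certain family of multiple zeta values is Eulerian for every curve over $\Fq$ with a rational point $\infty$. We remove the hypothesis that $\infty$ is rational. Their identity holds for every place, and for lattices of every rank, once the ordering by degree is refined to a complete flag. Without this refinement, the values of the family are Eulerian if and only if $\infty$ is rational. Moreover, for all but finitely many places of a given function field, no multiple zeta value of depth at least two with entries divisible by $q-1$ is Eulerian. For the projective line we treat all places of degree at least two and find a single primitive exception, namely $\zeta_A(1,3)$ at the quadratic place over $\FF_2$.
\end{abstract}

\maketitle

\section*{Introduction}

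\subsection{Classical multiple zeta values}

By Euler's theorem, $\zeta(2n)$ is a rational multiple of $\pi^{2n}$. A few of the multiple zeta values
\[ \zeta(n_1,\dots,n_r)=\sum_{k_1>\dots>k_r>0}k_1^{-n_1}\cdots k_r^{-n_r} \]
of depth $r\ge2$ are likewise rational multiples of $\pi^{n_1+\dots+n_r}$, and these are called Eulerian. The basic examples are the numbers $\zeta(2,\dots,2)$, which appear when the product formula for the sine is expanded.

\subsection{Multiple zeta values in positive characteristic}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\Fq$, with function field $K$ of characteristic $p$. Fix a place $\infty$ of \emph{arbitrary} degree $d$. Let $A$ be the ring of functions regular away from $\infty$, and put $\deg=-v_\infty$. We call an integer \emph{even} if it is divisible by $q-1$, and a tuple even if all its entries are. For an even tuple $\fs=(s_1,\dots,s_r)$ of positive integers, Thakur's multiple zeta value \cite{Tha04} is
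\begin{equation}\label{eq:mzv}
\zeta_A(\fs)=\sum_{\deg a_1>\dots>\deg a_r}\frac1{a_1^{s_1}\cdots a_r^{s_r}}\in K_\infty,\qquad a_j\in (A\setminus\{0\})/\Fq^\times .
\end{equation}
We only consider even tuples, for which no choice of signs is involved. If $d=1$, one can take the $a_j$ monic.

Let $H$ be the Hilbert class field of $A$. There is an element $\widetilde\pi$ such that $\widetilde\pi A$ is the period lattice of a Drinfeld module over $H$ \cite{Hay79}. The value $\zeta_A(\fs)$ is \emph{Eulerian} if $\zeta_A(\fs)/\widetilde\pi^{s_1+\dots+s_r}$ is algebraic over $K$. This always holds in depth one \cite[\S8.18]{Gos96}. For $n\ge1$ and $k\ge0$, put
\[ \fu_{n,k}=\big(q^n-1,(q-1)q^n,\dots,(q-1)q^{n+k-1}\big). \]
This tuple has depth $k+1$ and weight $q^{n+k}-1$.

\subsection*{The case of a rational place}
For $A=\Fq[\theta]$, the values $\zeta_A(\fu_{n,k})$ are Eulerian by work of Lara Rodr\'iguez and Thakur \cite{LRT14} and of Chen \cite{Che17}. For this ring, Chang, Papanikolas and Yu \cite{CPY19} gave an effective test for the Eulerian property. Lara Rodr\'iguez and Thakur \cite{LRT20} conjectured that the family remains Eulerian for the four rings of positive genus and class number one. Chung, Ngo Dac and Pellarin proved more.

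\begin{theorem}[Chung, Ngo Dac and Pellarin \cite{CNP21}]\label{thm:CNP}
If $d=1$, then $\zeta_A(\fu_{n,k})=\alpha_{n,k}\zeta_A(q^{n+k}-1)$ with an explicit $\alpha_{n,k}\in H$.
\end{theorem}

\subsection*{Places of higher degree}
The proof in \cite{CNP21} uses the fact that the graded pieces of $A$ for the degree have dimension at most one. In general they have dimension $d$ in large degree. We know of no earlier result on Eulerian values of depth at least two when $d\ge2$.

\subsection{Main results}

Let $\Lambda\subset\Ci$ be an $\Fq$-subspace which is \emph{discrete}, meaning that it meets every bounded set in a finite set. A \emph{complete flag} on $\Lambda$ is a total preorder $\preceq$ on $\Lambda\setminus\{0\}$ such that, for every $x$, the set $\{y\prec x\}\cup\{0\}$ is a hyperplane in the subspace $\{y\preceq x\}\cup\{0\}$. Define $\zeta_{\Lambda,\prec}(\fs)$ as in \eqref{eq:mzv}, with the sum taken over $a_1\succ\dots\succ a_r$ in $(\Lambda\setminus\{0\})/\Fq^\times$.

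For example, choose $\Fq$-subspaces $0=F_0\subsetneq\dots\subsetneq F_d=\FF_{q^d}$ and a sign function. Order $A\setminus\{0\}$ first by degree and then by the least $j$ with $\sgn(a)\in F_j$. This is a complete flag, and for $d=1$ it is the ordering by degree. So our first result contains Theorem \ref{thm:CNP}.

\begin{theorem}[see \S\ref{sec:universal}]\label{thm:A}
Let $\Lambda$ be discrete, with exponential $\sum e_k\tau^k$ and logarithm $\sum\lambda_k\tau^k$. For every complete flag on $\Lambda$,
\begin{equation}\label{eq:universal}
\zeta_{\Lambda,\prec}(\fu_{n,k})=(-1)^k\sum_{i=0}^k\lambda_{n+i}\,e_{k-i}^{q^{n+i}} .
\end{equation}
In particular:
\begin{enumerate}
\item If $\Lambda$ is the period lattice of a Drinfeld $A$-module of any rank, defined over a field $F\supset K$, then $\zeta_{\Lambda,\prec}(\fu_{n,k})\in F$.
\item For every $d$ we have $\zeta_{A,\prec}(\fu_{n,k})=\alpha_{n,k}\zeta_A(q^{n+k}-1)$, where $\alpha_{n,k}\in H$ is given by \eqref{eq:alpha} and does not depend on the flag.
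\end{enumerate}
\end{theorem}

The proof is short. Most of the paper concerns Thakur's values \eqref{eq:mzv} themselves. For them the hypothesis of Theorem \ref{thm:CNP} turns out to be necessary, on every curve.

\begin{theorem}[see \S\ref{sec:sharp}]\label{thm:B}
Let $n,k\ge1$. Then $\zeta_A(\fu_{n,k})$ is Eulerian if and only if $d=1$.
\end{theorem}

One may ask whether some other family takes its place when $d\ge2$, for instance the one obtained by replacing $q$ with $q^d$. There is none.

\begin{theorem}[see \S\S\ref{sec:large}--\ref{sec:zero}]\label{thm:C}
Let $\fs$ range over the even tuples of depth at least two.
\begin{enumerate}
\item For every $K$ and all but finitely many places $\infty$ of $K$, no $\zeta_A(\fs)$ is Eulerian.
\item Let $K=\Fq(\theta)$ and $d\ge2$. Then $\zeta_A(\fs)$ is Eulerian if and only if $q=d=2$ and $\fs=(2^m,3\cdot2^m)$ for some $m\ge0$. For $q=d=2$ we have
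\begin{equation}\label{eq:sporadic}
\zeta_A(1,3)=\frac{(\theta^2+\theta+1)^3}{(\theta^2+\theta)^2}\,\zeta_A(4).
\end{equation}
\end{enumerate}
\end{theorem}

The finite set of places in (1) does not depend on $\fs$. In positive genus we do not determine this set, and at its places we only decide the tuples $\fu_{n,k}$.

Theorem \ref{thm:A} is proved with the factorization of the exponential and the harmonic product of \cite{CNP21}. We replace their Riemann--Roch argument by an inversion in $\Ci[[\tau]]$.

For the other two theorems we interpolate the partial zeta sums by power series in a variable $z$. Mahler's method, in the form due to Fernandes \cite{Fer18}, converts an Eulerian value into a solution of a difference equation attached to two consecutive entries $(a,b)$. This step is modelled on \cite{CPY19}, and such equations appear in \cite[\S4]{LRT20}. For Theorem \ref{thm:B} we exclude a solution by a congruence at large primes. For Theorem \ref{thm:C} we show that, when $d\ge 2g-1$, a solution forces
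\[ (q^d-1)a\le b\le c_Ka, \]
where $c_K$ does not depend on $\infty$.

\section{Background}

\subsection{Notation}

Put $Q=q^d$ and fix a uniformizer $\pi\in K$ at $\infty$, so that $K_\infty=\FF_Q((\pi))$. Let $\Ci$ be the completion of an algebraic closure of $K_\infty$, and let $\oK$ be the algebraic closure of $K$ in $\Ci$. We write $\tau$ for the $q$-th power map. For $i\in\ZZ$, let $A_{\le i}=\{a\in A:\deg a\le i\}$. This space is $0$ for $i<0$ and $\Fq$ for $i=0$. It has dimension $di+1-g$ if $di\ge2g-1$.

Let $\Xi\in X(K)$ be the generic point and $\oi\in X(\FF_Q)$ its reduction at $\infty$. For a point, divisor or function on $X$ over an extension of $\Fq$, the superscript $(j)$ denotes the twist by the $q^j$-th power map on scalars. Thus $\infty=\oi^{(1)}+\dots+\oi^{(d)}$.

\subsection{Power sums}

Let $L=1+\sum_{k\ge1}\lambda_k\tau^k$ have inverse $E$. For even $n>0$ put
\begin{equation}\label{eq:Sn}
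\cS_n(L)=[t^{n-1}]\,E(t)^{-1}=[t^0]\,L(t)^{-n},
\end{equation}
where $[t^m]$ extracts a coefficient. The two expressions agree by a change of variable in a residue. If $\lambda_k$ is given weight $q^k-1$, then $\cS_n(L)$ is an isobaric polynomial of weight $n$ in the $\lambda_k$, with coefficients in $\FF_p$. Also $\cS_{q^k-1}(L)=\lambda_k$.

Let $V$ be a finite $\Fq$-subspace of a field. Put $\exp_V(t)=t\prod_{0\ne x\in V}(1-t/x)$, and let $\log_V=\sum\lambda_k(V)\tau^k$ be its inverse. Logarithmic differentiation gives
\[ S(V;n):=-\sum_{0\ne x\in V}x^{-n}=\cS_n(\log_V). \]
This is the sum of $x^{-n}$ over $(V\setminus\{0\})/\Fq^\times$. We write
\[ S_{\le i}(n)=S(A_{\le i};n),\qquad S_i(n)=S_{\le i}(n)-S_{\le i-1}(n),\qquad \lambda_{k,i}=\lambda_k(A_{\le i}), \]
and $S_{\le i}(\fs)$ for the part of \eqref{eq:mzv} with $\deg a_1\le i$. For $i\ge0$, both $S_{\le i}(n)$ and $\zeta_A(n)$ are congruent to $1$ modulo $\pi$, hence nonzero.

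We also need the partial sums of Pellarin's $L$-series \cite{Pel12}.

\begin{lemma}\label{lem:kernel}
Let $i\ge0$, $N=\dim A_{\le i}$, and $\kappa_i=-\sum_{0\ne a\in A_{\le i}}a\otimes a^{-1}$, a function on $X_K$. Then $\kappa_i^{(k)}(\Xi)=\lambda_{k,i}$ for $k\ge0$. Up to a scalar, $\kappa_i$ is the only element of $A_{\le i}\otimes\Ci$ vanishing at $\Xi^{(1)},\dots,\Xi^{(N-1)}$.
\end{lemma}

\begin{proof}
The first assertion is immediate. We have $\sum_{a\in A_{\le i}}a^{q^j-1}=0$ for $0<j<N$ by \cite[Lemma 8.8.1]{Gos96}. Uniqueness follows from the nonvanishing of the Moore determinant.
\end{proof}

\section{A universal formula}\label{sec:universal}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A complete flag restricts to a complete flag on every subspace. Both sides of \eqref{eq:universal} are limits of the corresponding expressions for finite subspaces exhausting $\Lambda$. We may therefore assume that $\Lambda$ is finite, with flag $0=V_0\subset\dots\subset V_N=\Lambda$. Put $T_j(m)=S(V_j;m)-S(V_{j-1};m)$.

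Since $\exp_{V_{j-1}}(V_j)$ is a line, $\exp_{V_j}=(1-t_j\tau)\exp_{V_{j-1}}$ for some $t_j$. Hence
\begin{equation}\label{eq:ek}
(-1)^ke_k=\sum_{j_1>\dots>j_k}t_{j_1}t_{j_2}^q\cdots t_{j_k}^{q^{k-1}} .
\end{equation}
Inverting gives $\log_{V_{j-1}}=\log_{V_j}(1-t_j\tau)$. The coefficients of $\tau$ and $\tau^{n+1}$ show that
\begin{equation}\label{eq:key}
t_j=T_j(q-1),\qquad T_j(q^{n+1}-1)=S(V_j;q^n-1)\,t_j^{q^n}.
\end{equation}
Let $k\ge1$. Multiply the $q^n$-th power of \eqref{eq:ek} by $\lambda_n=\sum_jT_j(q^n-1)$, and separate the terms with $j>j_1$ from those with $j\le j_1$. By \eqref{eq:key},
\[ (-1)^k\lambda_ne_k^{q^n}=\zeta_{\Lambda,\prec}(\fu_{n,k})+\zeta_{\Lambda,\prec}(\fu_{n+1,k-1}). \]
As $\zeta_{\Lambda,\prec}(\fu_{n,0})=\lambda_n$, formula \eqref{eq:universal} follows by induction on $k$.

In (1), all $e_k$ and $\lambda_k$ lie in $F$. In (2), we have $\lambda_{n+k}=\zeta_A(q^{n+k}-1)\neq0$, and the ratio is
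\begin{equation}\label{eq:alpha}
\alpha_{n,k}=(-1)^k\lambda_{n+k}^{-1}\sum_{i=0}^k\lambda_{n+i}\,e_{k-i}^{q^{n+i}} .
\end{equation}
This expression does not change when $A$ is replaced by $\widetilde\pi A$, so it lies in $H$.
\end{proof}

\begin{remark}
Up to normalization, the right side of \eqref{eq:universal} is a hook Schur function in Macdonald's seventh variation \cite{Mac92}. As a function of an $A$-lattice of fixed rank, it is a Drinfeld modular form. The left side is then a multiple Eisenstein series; for such series over $\Fq[\theta]$ see \cite[\S10]{Pel19} and \cite{CCHT25}.
\end{remark}

\section{Eulerian values and difference equations}\label{sec:mahler}

\subsection{Interpolation}

For $d=1$, interpolations of power sums go back to Anderson and Thakur \cite{AT90,Tha92}. Shtuka functions were used for this purpose in \cite{GP18,Fer22}. We need a version for all $d$, with control of the poles.

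The class $\xi$ of $\Xi-\oi$ in the Jacobian of $X$ over $K_\infty$ reduces to zero. So $\nu=-\sum_{j\ge0}\xi^{(j)}$ converges, and $\nu^{(1)}-\nu=\xi$. As the Lang isogeny is finite, $\nu$ is defined over a finite extension $F\subset K_\infty$ of $K\FF_Q$. Hence there are a divisor $D$ of degree zero and a function $f$ on $X_F$ with
\[ \dv f=D^{(1)}-D+\Xi-\oi . \]

Let $z$ be a variable. Put $z'=z^{1/q^g}$ and $z_i=\pi^{Q^i}$ for $i\in\ZZ$. Let $\sigma$ be the substitution $z\mapsto z^Q$, and let $\Delta=\sigma-1$. Given $\beta\in F^{1/q^g}$, replace $\pi$ by $z$ in its expansion to obtain $\beta_z\in\FF_Q((z'))$. Then $\beta_z(z_i)=\beta^{Q^i}$. The series $\beta_z$ generate over $\oK$ a $\sigma$-stable field $\cK\subset\oK((z'))$. It is the function field of a smooth projective curve $Y$ over $\oK$, with a point at which $z'$ is a uniformizer. Its elements are meromorphic on the disc $|z|<1$, and each has coefficients in a finite extension of $K$.

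\begin{proposition}\label{prop:interp}
There are $h,\gamma_1,\gamma_2,\ldots\in\cK^\times$ such that, for each $k$ and all large $i$,
\[ \lambda_{1,i+1}=h(z_i)\lambda_{1,i},\qquad \lambda_{k,i}=\gamma_k(z_i)\,\lambda_{1,i}^{(q^k-1)/(q-1)} . \]
There is a divisor $\mathcal D$ on $Y$ such that, for all $k$, the polar divisor of $\gamma_k$ is at most $(q^k-1)\mathcal D$.
\end{proposition}

\begin{proof}
Applying $\beta\mapsto\beta_z$ to $f,D,\Xi$ gives $f_z,D_z,Z$ on $X_\cK$. At $z_i$ they specialize to $f^{(di)},D^{(di)},\Xi^{(di)}$. By Riemann--Roch there is a nonzero function $\phi$ on $X_\cK$ with
\[ W:=\dv\phi+D_z^{(1)}-D^{(1)}+\sum_{j=1-g}^0Z^{(j)}\ge0 . \]
For large $i$, the divisor of $f^{(1)}\cdots f^{(di)}\phi|_{z_i}$ is at least $\Xi^{(1)}+\dots+\Xi^{(di-g)}-i\infty$. By Lemma \ref{lem:kernel} this function is proportional to $\kappa_i$. Up to scalars, $\kappa_{i+1}/\kappa_i$ and $\kappa_i^{(1)}/\kappa_i$ are therefore the specializations of
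\[ \mathbf r=f_z^{(1)}\cdots f_z^{(d)}\,\frac{\sigma\phi}{\phi},\qquad \mathbf f=\frac{f_z^{(1)}\phi^{(1)}}{f^{(1)}\phi} . \]
Since $\kappa_i^{(k)}(\Xi)\ne0$, the functions $\mathbf r^{(k)}$ and $\mathbf f^{(k)}$ are units at $\Xi$ for all $k\ge0$. Rescale by elements of $\cK$ so that $\mathbf r(\Xi)=\mathbf f(\Xi)=1$. Then $\kappa_{i+1}/\kappa_i=\mathbf r|_{z_i}$ and $\kappa_i^{(1)}/\kappa_i=\lambda_{1,i}\mathbf f|_{z_i}$. The two formulas hold with
\[ h=\mathbf r^{(1)}(\Xi),\qquad \gamma_k=\mathbf F_k(\Xi),\qquad\text{where }\mathbf F_k=\mathbf f\,\mathbf f^{(1)}\cdots\mathbf f^{(k-1)} . \]

On $X_\cK$ we have $\dv\mathbf f=W^{(1)}-W+Z^{(1-g)}-\Xi^{(1)}$. So the poles of $\mathbf F_k$ are bounded by $W+\Xi^{(1)}+\dots+\Xi^{(k)}$. Now view $\mathbf F_k$ on the surface $X\times Y$. Its order along a fibre $X\times\{y\}$ is $(q^k-1)/(q-1)$ times that of $\mathbf f$. The curves $\{\Xi^{(j)}\}\times Y$ with $j\ge1$ do not meet $\{\Xi\}\times Y$, and $W$ does not depend on $k$. Restricting to $\{\Xi\}\times Y$ gives the last assertion.
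\end{proof}

Since $h(z_i)\to1$, we have $h(0)=1$. Put $\Omega=\prod_{j\ge0}\sigma^j(h)^{-1}$, so that $\Omega(z_i)=\lambda_{1,i}/\zeta_A(q-1)$ for large $i$. These values are transcendental, because $\widetilde\pi$ is \cite{Yu86}. Hence $\Omega$ is transcendental over $\oK(z)$. For even $n>0$, put
\begin{equation}\label{eq:eta}
\eta_n=G_n\cdot\big(\zeta_A(q-1)\,\Omega\big)^{n/(q-1)},\qquad G_n=\cS_n\Big(1+\sum_{k\ge1}\gamma_k\tau^k\Big)\in\cK .
\end{equation}
Then $\eta_n(z_i)=S_{\le i}(n)$ for large $i$. In particular, $\eta_n$ is a power series in $z'$ with $\eta_n(0)=\zeta_A(n)$. The polar divisor of $G_n$ is at most $n\mathcal D$.

\subsection{A necessary condition}

Let $\mathcal P$ be the field of Puiseux series in $z$ over $\oK$ which converge near $0$. We evaluate them at the $z_i$ using a fixed compatible system of roots of $\pi$. Let $\cA$ be the algebraic closure of $\oK(z)$ in $\mathcal P$. Both fields are perfect, and $\sigma$ is an automorphism of each. For even $n\in\ZZ$ put $\cA_n=\cA\cdot\eta_{q-1}^{n/(q-1)}$. These spaces are stable under $\sigma^{\pm1}$, and $\cA_n=\cA\eta_n$ for $n>0$. A series killed by $\Delta$ is constant. As $\Omega$ is transcendental,
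\begin{equation}\label{eq:inj}
\Delta\text{ is injective on }\cA_n\text{ for }n\ne0 .
\end{equation}

\begin{definition}
An even pair $(a,b)$ is \emph{summable} if $\Delta C=\eta_b\,\Delta\eta_a$ for some $C\in\cA_{a+b}$.
\end{definition}

Since $\eta_{pn}=\eta_n^p$, the pair $(pa,pb)$ is summable if and only if $(a,b)$ is.

By a \emph{Mahler series} we mean a convergent power series in $z'$, with coefficients in a finite extension of $K$, whose $\sigma$-iterates span a space of finite dimension over $\oK(z')$. Such a series satisfies a linear $\sigma$-equation with nonzero extreme coefficients. So any finite list of Mahler series is part of a vector $\mathbf y$ of Mahler series with $\sigma\mathbf y=M\mathbf y$, where $M$ is invertible over $\oK(z')$. Fernandes's theorem \cite{Fer18} states that
\[ \operatorname{trdeg}_{\oK}\oK(\mathbf y(\alpha))=\operatorname{trdeg}_{\oK(z')}\oK(z')(\mathbf y) \]
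for every $\alpha\in\oK$ in the disc of convergence such that $0<|\alpha|<1$ and no $\alpha^{Q^j}$, $j\ge0$, is a pole of $M$ or $M^{-1}$.

\begin{lemma}\label{lem:lift}
If Mahler series $y_1,\dots,y_m$ are linearly independent over $\cA$, then their values at $z=z_i$ are linearly independent over $\oK$ for all large $i$.
\end{lemma}

\begin{proof}
Complete the list to a vector $\mathbf y$ as above. The extension $\mathcal P/\cA$ is regular. So the relations of $\mathbf y$ over $\cA$ define a geometrically integral affine variety, of dimension $t$, say. It is defined over a finite extension of $\oK(z')$ inside $\cA$, and we spread it out over the corresponding curve. Evaluation at the $z_i$ gives distinct points of this curve. For large $i$ the fibre at $z_i$ is integral of dimension $t$, it contains $\mathbf y|_{z_i}$, and the first $m$ coordinates are linearly independent on it. By Fernandes's theorem, $\mathbf y|_{z_i}$ is a generic point of this fibre.
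\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\fs$ be even of depth $r\ge2$, and suppose that $\zeta_A(\fs)$ is Eulerian. Then there are an index $2\le j\le r$ and power series $C_l\in\cA_{s_{l+1}+\dots+s_j}$, $0\le l\le j$, such that
\[ C_j=1,\qquad C_{j-1}=\eta_{s_j},\qquad \Delta C_l=C_{l+1}\,\Delta\eta_{s_{l+1}}\quad(0\le l<j), \]
and such that $C_0(0)=0$ if $j<r$. In particular, $(s_{j-1},s_j)$ is summable.
\end{proposition}

\begin{proof}
Put $w_l=s_1+\dots+s_l$ and $w=w_r$. Let $\psi_0=1$. For $l\ge1$, let $\psi_l$ be the power series with
\begin{equation}\label{eq:psi}
\psi_l=\sigma\psi_l+\sigma\psi_{l-1}\cdot\Delta\eta_{s_l},\qquad\psi_l(0)=0 .
\end{equation}
For large $i$, $\psi_l(z_i)$ is the part of $\zeta_A(s_1,\dots,s_l)$ with $\deg a_l>i$. Hence
\begin{equation}\label{eq:split}
\zeta_A(\fs)=\sum_{l=0}^r\psi_l(z_i)\,S_{\le i}(s_{l+1},\dots,s_r),
\end{equation}
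where the last factor is $1$ for $l=r$. Put $\varpi=\zeta_A(q-1)^{w/(q-1)}$ and
\[ \Psi_l=\varpi^{-1}\psi_l\,\eta_{q-1}^{(w-w_l)/(q-1)} . \]
By \eqref{eq:eta} and \eqref{eq:psi}, the $\Psi_l$ have coefficients in a finite extension of $K$ and span a $\sigma$-stable $\cK$-space. So they are Mahler series. As $\zeta_A(\fs)/\varpi$ is algebraic, \eqref{eq:split} shows that the values of $1,\Psi_0,\dots,\Psi_r$ at $z_i$ are linearly dependent over $\oK$. By Lemma \ref{lem:lift}, these series are dependent over $\cA$.

Let $j$ be minimal such that $1,\Psi_0,\dots,\Psi_j$ are dependent. The relation can be written
\begin{equation}\label{eq:relation}
\sum_{l=0}^j\psi_lC_l=C_*,\qquad C_j=1,\quad C_l\in\cA_{w_j-w_l},\quad C_*\in\varpi\cA_{w_j-w}.
\end{equation}
Apply $\Delta$ and use \eqref{eq:psi} to get
\[ \sum_{l<j}\sigma\psi_l\cdot\big(\Delta C_l-C_{l+1}\Delta\eta_{s_{l+1}}\big)=\Delta C_* . \]
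Since $1,\sigma\Psi_0,\dots,\sigma\Psi_{j-1}$ are independent over $\cA$, every bracket vanishes and $\Delta C_*=0$. The resulting equations show, by descending induction, that the $C_l$ are power series. By \eqref{eq:inj}, $C_{j-1}=\eta_{s_j}$ if $j\ge1$, and $C_*=0$ if $j<r$. In the latter case \eqref{eq:relation} gives $C_0(0)=0$. This excludes $j=0$, where $C_0=1$, and $j=1$, where $C_0(0)=\zeta_A(s_1)\ne0$.
\end{proof}

\section{The universal family at a place of higher degree}\label{sec:sharp}

\subsection{An auxiliary result}

Let $U$ be an $\Fq$-subspace of dimension $k$ of a perfect field, and write $\prod_{u\in U}(t-u)=\sum_lp_lt^{q^l}$. Put $\nu(U)=p_{k-1}^{1/q^{k-1}}$, and $\nu(0)=0$. Then $\nu(cU)=c^{q-1}\nu(U)$. The next lemma is a case of Ore's duality for additive polynomials \cite{Ore33}.

\begin{lemma}\label{lem:ore}
Let $U\subset\FF_{q^N}$ with $N\ge2$, and let $U^\perp$ be its orthogonal for the trace form. Then $S(U^\perp;q-1)=\nu(U)$.
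\end{lemma}

\begin{proof}
Put $M=\sum_lp_l^{1/q^l}\tau^{k-l}=1+\nu(U)\tau+\cdots$. For $u\in U$ and $\xi\in\FF_{q^N}$,
\[ \Tr\big(uM(\xi)\big)=\Tr\Big(\xi^{q^k}\sum_lp_lu^{q^l}\Big)=0 . \]
So $\exp_{U^\perp}M$ vanishes on $\FF_{q^N}$. It has degree $N$ in $\tau$, hence equals $1-\tau^N$. Now compare the coefficients of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

For $d=1$ apply Theorem \ref{thm:A}. Let $d\ge2$. Up to a power of $p$, two consecutive entries of a tuple $\fu_{n,k}$ form a pair
\[ (a,b)=\big(q^n-1,(q-1)q^n\big) \]
for some $n\ge1$. By Proposition \ref{prop:criterion} it suffices to show that such a pair is not summable. Suppose that it is, and put $w=a+b$. Then there are $c\in\cA$ and $c_0\in\oK$ with
\[ c(z_i)\,S_{\le i}(w)=S_{\le i}(a,b)+c_0\qquad\text{for large }i . \]

\emph{Step 1: a congruence.} Let $P\in K[z,t]$ be irreducible with $P(z,c)=0$, and let $e=\deg_tP$. Fix a large $i$ such that $P(z_i,t)$ has degree $e$, $Q^i\ge ew$, and $A_{\le i}\ne\Fq$. The ring $A$ has infinitely many principal primes $v=(x_0)$, namely those which split completely in $H$. Take one of sufficiently large degree, write $\dv x_0=v-j\infty$, and extend $v$ to $\oK$. Put
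\[ W_m=x_0^{-1}A_{\le m+j}=H^0(X,m\infty+v). \]
Elements of $W_m\setminus A_{\le m}$ have a simple pole at $v$. So $S(W_m;s)\equiv S_{\le m}(s)$ modulo $v^s$ for all even $s$. We have
\[ c(z_{i+j})=\frac{\Sigma+c_0x_0^w}{S(W_i;w)},\qquad \Sigma=\sum_{m\le i}\big(S(W_m;a)-S(W_{m-1};a)\big)S(W_{m-1};b). \]
Hence $c(z_{i+j})$ is congruent modulo $v$ to $c^*=S_{\le i}(a,b)/S_{\le i}(w)$.

The residue field $\FF_v$ has $Q^j$ elements, so $z_{i+j}\equiv z_i$ modulo $v^{Q^i}$. Thus $P(z_i,c(z_{i+j}))\equiv0$ modulo $v^{Q^i}$, and $c(z_{i+j})$ is congruent modulo $v^w$ to a root of $P(z_i,t)$. These roots and $c^*$ do not depend on $v$. For $v$ large the root must therefore be $c^*$. It follows that $\Sigma\equiv S_{\le i}(a,b)$ modulo $v^w$. With
\[ \alpha_m=S(W_m;a)-S_{\le m}(a),\qquad \beta_m=S(W_m;b)-S_{\le m}(b), \]
this reads
\begin{equation}\label{eq:vadic}
\sum_{m=0}^iS_m(a)\beta_{m-1}+\sum_{m=1}^i(\alpha_m-\alpha_{m-1})S_{\le m-1}(b)\equiv0\pmod{v^w}.
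\end{equation}

\emph{Step 2: the leading term.} We reduce \eqref{eq:vadic} modulo $v^{b+1}$. For $x\in W_m\setminus A_{\le m}$, the class of $x^{-b}$ depends only on $x$ modulo $A_{\le m}$, and
\[ \sum_{u\in\Fq}(x+u)^{-a}=\frac{x^{q^n}-x}{(x^q-x)^{q^n}}\equiv x^{-b}. \]
So $\beta_m\equiv0$ for $m\ge0$, and $\alpha_m\equiv0$ when $\dim A_{\le m}\ge2$. As long as $A_{\le m-1}=\Fq$ we have $S_{\le m-1}(b)=1$, so the second sum telescopes to $-\alpha_0$. We obtain $\beta_{-1}\equiv\alpha_0$. Let $\res(x)\in\FF_v$ be the residue of $x\,d\pi$ at $v$. Comparing leading terms and taking $q^n$-th roots, we find
\begin{equation}\label{eq:lead}
S(\res W_{-1};q-1)=S(\res W_0;q-1).
\end{equation}

\emph{Step 3: duality.} For $m=0,-1$, let $U_m=\{u\in K:\dv(u\,d\pi)\ge m\infty\}$. These spaces have dimensions $g$ and $g+d-1$, and they inject into $\FF_v$. By the residue theorem and Riemann--Roch, $\res W_m$ is the orthogonal of the image of $U_m$. By Lemma \ref{lem:ore} and \eqref{eq:lead}, $\nu(U_{-1})$ and $\nu(U_0)$ have the same reduction at $v$. This holds for infinitely many $v$, so $\nu(U_{-1})=\nu(U_0)$.

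The elements of $U_0$ are integral at $\infty$, so $|\nu(U_0)|\le1$. Reduction at $\infty$ maps $\pi U_{-1}$ onto the hyperplane of trace zero in $\FF_Q$, with kernel $\pi U_0$. Therefore
\[ \prod_{u\in\pi U_{-1}}(t-u)\equiv\big(t^{q^{d-1}}+\dots+t^q+t\big)^{q^g}\pmod\pi . \]
As $d\ge2$, it follows that $|\nu(\pi U_{-1})|=1$. So $|\nu(U_{-1})|=|\pi|^{1-q}>1$, a contradiction. \qed

\section{Places of large degree}\label{sec:large}

Throughout this section we assume $d\ge2g-1$.

\subsection{Analytic continuation}

Let $B$ be a power series in a $p$-power root of $z$ which converges on the open unit disc. For $i\in\ZZ$ put
\[ B^{[i]}(\eps)=B\big((\pi+\eps)^{Q^i}\big),\qquad\text{so that }(\sigma B)^{[i]}=B^{[i+1]}. \]
Write $\eps=-\pi x$, and let $\|\cdot\|$ be the Gauss norm in $x$. Then $\|B^{[i]}\|$ is the norm of $B$ on the disc $|z|\le|z_i|$. Let $P_n(s)$ be the Taylor polynomial of $(1-s)^{-n}$ at $0$, truncated to degrees at most $n/(Q-1)$.

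\begin{proposition}\label{prop:cont}
The series $\eta_n$ converges on the open unit disc, and:
\begin{enumerate}
\item $\eta_n^{[i]}\equiv S_{\le i}(n)\pmod{\eps^n}$ for all $i\in\ZZ$.
\item $\|\eta_n^{[-1]}\|=1$, and the reduction of $\eta_n^{[-1]}$ is $x^nP_n(1-x)$.
\item Regard $\eps$ as the local parameter $\pi\otimes1-1\otimes\pi$ of $X_K$ at $\Xi$. Then the formal function $\eta_n^{[0]}$ is defined over the perfect closure of $K$, and it is the same for all places of degree at least $2g-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We deform the functions $\kappa_i$. Let $R=\FF_Q[[\pi,z^{q^{1-g}}]]$, with maximal ideal $\mathfrak m$. Let $A_R$ and $R\{\{T\}\}$ be the $\mathfrak m$-adic completions of $A\otimes R$ and $R((T))$. For $c\in\ZZ/d\ZZ$, let $\iota_c:A_R\to R\{\{T\}\}$ be the expansion at $\oi^{(c)}$ in $T=\pi\otimes1$. Put
\[ \rho_c=\prod_{\substack{j\ge1\\ j\equiv c}}\frac{1-\pi^{q^j}/T}{1-z^{q^j}/T},\qquad \delta_c=\prod_{\substack{1-g\le j\le0\\ j\equiv c}}\big(T-z^{q^j}\big). \]
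The second product has at most one factor. Consider the map
\[ A_R\oplus\bigoplus_cR[[T]]\to\bigoplus_cR\{\{T\}\},\qquad(\kappa',(u_c))\mapsto(\iota_c\kappa'-\rho_cu_c/\delta_c)_c . \]
Modulo $\mathfrak m$ its cokernel is $H^1(X_{\FF_Q},\sum_{j=1-g}^0\oi^{(j)})$. No nonzero regular differential on $X$ vanishes at $\infty$, because $d>2g-2$. By Serre duality and the Moore determinant, this $H^1$ is zero. So the map is surjective. Taking a preimage of $((\rho_c-1)/(z-\pi)^q)_c$, we obtain $\kappa=1+(z-\pi)^q\kappa'\in A_R$ with
\begin{equation}\label{eq:kappa}
\iota_c\kappa=\rho_c\big(1+(z-\pi)^qu_c/\delta_c\big).
\end{equation}

For $k\ge0$, take $c=-k$, evaluate the right side at $T=\pi^{1/q^k}$ using the product for $\rho_c$, and raise the result to the power $q^k$. With $m=\lfloor k/d\rfloor$, this gives the meromorphic function $\mu_k=U_k/\omega_{m+1}$, where
\[ \omega_m=\prod_{l\ge m}\frac{\pi-z^{Q^l}}{\pi-\pi^{Q^l}}\quad(m\ge1),\qquad U_k=1+\frac{(z-\pi)^{q^{k+1}}}{\pi-z^{Q^m}}\,r_k, \]
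and $r_k$ is a series with integral coefficients. For $k<d$ the denominator of $U_k$ cancels, and $|U_k|=1$ on the open disc. So
\begin{equation}\label{eq:lambda}
\lambda_k:=\frac{\mu_k}{\mu_0^{q^k}}=\omega_1^{q^k-1}\,U_0^{-q^k}\cdot\frac{U_k\,\omega_1}{\omega_{m+1}}
\end{equation}
is holomorphic on the open disc and divisible by $\omega_1^{q^k-1}$. By construction it is a series in $z^{q^{k+1-g}}$.

At $z=z_i$ with $i\ge1$, the product $\rho_c$ telescopes. Then \eqref{eq:kappa} shows that $\kappa$ becomes a nonzero element of $A_{\le i}\otimes\Ci$ vanishing at $\Xi^{(1)},\dots,\Xi^{(di-g)}$. At $z=z_0$ it becomes $1$. By Lemma \ref{lem:kernel}, $\lambda_k(z_i)=\lambda_{k,i}$ for all $i\ge0$. Put $L=\sum\lambda_k\tau^k$. Then $\eta_n=\cS_n(L)$, since the two series agree at $z_i$ for large $i$. This proves the convergence.

(1) Let $V=A_{\le i}$ and $N=\dim V$, and write $M=\exp_VL^{[i]}=1+\sum m_k\tau^k$. We claim that
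\begin{equation}\label{eq:mk}
m_k\equiv0\pmod{\eps^{q^N(q^k-1)}} .
\end{equation}
For $i<0$ this holds because $\eps$ divides $\omega_1^{[i]}$. For $i=0$ we have $\mu_k^{[0]}\equiv1$ modulo $\eps^{q^{k+1}-1}$, and $m_k$ is the expansion of $\mu_0^{-q^k}(\mu_k-\mu_{k-1}^q)$. For $i\ge1$ we have $N=di+1-g$, so $\lambda_k^{[i]}\equiv\lambda_{k,i}$ modulo $\eps^{q^{N+k}}$, and $M-1=\exp_V(L^{[i]}-\log_V)$. This proves \eqref{eq:mk}.

The inverse of $L^{[i]}$ is $M^{-1}\exp_V$. So \eqref{eq:Sn} gives
\[ \eta_n^{[i]}=S(V;n)+\sum_{l>0\text{ even}}\cS_l(M)\cdot[t^{n-1}]\exp_V(t)^{l-1} . \]
By \eqref{eq:mk}, $\cS_l(M)$ is divisible by $\eps^{q^Nl}$. The last factor vanishes unless $q^N(l-1)\ge n-1$. This proves (1).

(2) On $|z|\le|\pi|^{1/Q}$, every $U_k-1$ has Gauss norm less than $1$. Moreover $\omega_1^{[-1]}$ reduces to $x$, and $\omega_m^{[-1]}$ reduces to $1$ for $m\ge2$. So $\lambda_k^{[-1]}$ reduces to $x^{q^k-1}$ for $k<d$, and to $x^{q^k}$ for $k\ge d$. With $s=1-x$ and $\varphi=\sum_{k\ge0}(xt)^{q^k}$, the series $L^{[-1]}(t)$ thus reduces to $x^{-1}(\varphi-s\varphi^Q)$. Hence $\eta_n^{[-1]}$ reduces to
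\[ x^n\sum_{j\ge0}\binom{-n}j(-s)^j\,[t^0]\,\varphi^{-n+j(Q-1)} . \]
For even $l\ge0$, formula \eqref{eq:Sn} with $E=1-\tau$ gives $[t^0]\varphi^{-l}=1$. For $l<0$ this coefficient is $0$. This proves (2).

(3) Let $Z$ be the tautological formal point of $X$ at $\Xi$, given by $T=\pi+\eps$. Modulo $\eps^{q^{N+1}}$ the products $\rho_c$ are finite. By \eqref{eq:kappa} and the theorem on formal functions, $\kappa$ is then a global section of
\[ \mathcal O\Big(\sum_{j=1-g}^NZ^{(j)}-\sum_{j=1}^N\Xi^{(j)}\Big), \]
equal to $1$ at $\eps=0$. These bundles are defined over the perfect closure of $K$ without reference to $\infty$. At $\eps=0$ they become $\mathcal O(\sum_{j=1-g}^0\Xi^{(j)})$, which has $h^0=1$ and $h^1=0$ by the Moore determinant. So the sections form a free module of rank one, generated by $\kappa$. Letting $N\to\infty$, we see that the ratios $\lambda_k^{[0]}=(\kappa(\Xi^{(-k)})/\kappa(\Xi))^{q^k}$ depend only on $X$.
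\end{proof}

\subsection{A multiplicity estimate}

Let $a>0$ be even. The series $\eta_a$ is not constant, since $\eta_a(z_{-1})=0$ and $\eta_a(z_0)=1$. Let $\ell(a)\in p^\ZZ$ be maximal such that $\eta_a^{[0]}$ is a series in $\eps^{\ell(a)}$, or equivalently such that $\eta_a$ is a series in $z^{\ell(a)}$. Let $J(a)$ be the least exponent occurring in $\eta_a^{[0]}$ which is not a multiple of $p\ell(a)$. Thus $J(a)/\ell(a)-1$ is the order of vanishing of the derivative with respect to $\eps^{\ell(a)}$, measured in that variable. These numbers do not depend on the local parameter. By Proposition \ref{prop:cont}(3), they depend only on $K$ and $a$.

\begin{lemma}\label{lem:mult}
There is a constant $c_K$ such that $J(a)\le c_Ka$ for all even $a>0$.
\end{lemma}

\begin{proof}
We compute with one fixed place of degree at least $2g-1$. By \eqref{eq:eta},
\[ \frac{\eta_a}{\sigma\eta_a}=\frac{G_a}{\sigma G_a}\,h^{-a/(q-1)} \]
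is a rational function on $Y$ of degree at most $c_1a$, where $c_1$ does not depend on $a$. Put $e=q^g\ell(a)$, and write $\eta_a=\vartheta^e$, where $\vartheta$ is a series in $z'$ with $d\vartheta\ne0$. The series $y=\vartheta/\sigma\vartheta$ satisfies $y^e\in\cK$. It lies in $\cK$, because $\oK((z'))$ is separable over $\cK$. It has degree at most $c_1a/e$, and $dy/y=d\vartheta/\vartheta\ne0$.

Neither $\vartheta$ nor $\sigma\vartheta$ vanishes at $z=\pi$. So $J(a)/\ell(a)-1$ is the order of $dy$ at the corresponding point of $Y$. The differential $dy$ has at most $2g_Y-2+2\deg y$ zeros, where $g_Y$ is the genus of $Y$. Since $\deg y\ge1$,
\[ J(a)\le\ell(a)(2g_Y+2)\deg y\le(2g_Y+2)c_1a . \qedhere \]
\end{proof}

\subsection{Two inequalities}

\begin{lemma}\label{lem:chain}
Let $a,b>0$ be even. Let $B\in\cA_b$ be a series in a $p$-power root of $z$ which converges on the open unit disc, with $B^{[i]}\equiv0\pmod{\eps^b}$ for all $i<0$. Suppose that $\Delta C=B\,\Delta\eta_a$ for some $C\in\cA_{a+b}$. Then
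\begin{equation}\label{eq:chain}
B^{[-1]}+\sum_{i\ge0}\big(\eta_a^{[i+1]}-\eta_a^{[i]}\big)B^{[i]}\quad\text{is constant modulo }\eps^{a+b}.
\end{equation}
If moreover $\|B^{[0]}\|\le1$, then the coefficient of $x^j$ in $B^{[-1]}$ has absolute value less than $1$ for all $j<a+b$.
\end{lemma}

\begin{proof}
We have $C=C(0)-\sum_{j\ge0}\sigma^j(B\Delta\eta_a)$, so $C$ converges on the open disc. The meromorphic function $C/\eta_{a+b}$ is algebraic, so it has finitely many poles. By Proposition \ref{prop:cont}(1), $C^{[i]}\equiv0$ modulo $\eps^{a+b}$ for $i\ll0$. The difference
\[ C^{[i+1]}-C^{[i]}=\big(\eta_a^{[i+1]}-\eta_a^{[i]}\big)B^{[i]} \]
is congruent to $0$ for $i\le-2$, and to $B^{[-1]}$ for $i=-1$. For $i\gg0$, $C^{[i]}$ is constant modulo $\eps^{a+b}$. Summing gives \eqref{eq:chain}.

By Proposition \ref{prop:cont}(2), $\eta_a$ has norm $1$ on $|z|\le|z_{-1}|$. So $\eta_a-\eta_a(0)$ has norm less than $1$ on the smaller disc $|z|\le|z_0|$. If $\|B^{[0]}\|\le1$, the sum in \eqref{eq:chain} therefore has norm less than $1$.
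\end{proof}

\begin{proposition}\label{prop:ineq}
If $(a,b)$ is summable, then $(1-s)^a$ divides $P_b(s)$, and
\[ (Q-1)a\le b\le J(a). \]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:chain} with $B=\eta_b$. Its last assertion says that $x^{a+b}$ divides $x^bP_b(1-x)$. As $P_b$ is nonzero of degree at most $b/(Q-1)$, the first inequality follows.

By Proposition \ref{prop:cont}(1), reducing \eqref{eq:chain} modulo $\eps^b$ shows that
\[ \sum_{i\ge0}\big(\eta_a^{[i+1]}-\eta_a^{[i]}\big)S_{\le i}(b) \]
is constant modulo $\eps^b$. For $i\ge1$, $\eta_a^{[i]}$ is a series in $\eps^{Q\ell(a)}$. So the exponent $J(a)$ occurs only in the term $-\eta_a^{[0]}$, and $J(a)\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
All but finitely many places satisfy $d\ge2g-1$ and $q^d-1>c_K$. At such a place no pair is summable, by Lemma \ref{lem:mult} and Proposition \ref{prop:ineq}. Now apply Proposition \ref{prop:criterion}.
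\end{proof}

\section{Application: the genus 0 case}\label{sec:zero}

Let $K=\Fq(\theta)$. The results of \S\ref{sec:large} now apply to every place.

\subsection{An explicit constant}

We refine Lemma \ref{lem:mult} by counting the poles of a logarithmic derivative, as in the Mason--Stothers theorem.

\begin{lemma}\label{lem:zero}
With $\ell=\ell(a)$, we have $J(a)\le\ell\lceil qa/\ell\rceil\le q^2a/(q-1)$.
\end{lemma}

\begin{proof}
We compute with the rational place $\pi=1/\theta$. In \eqref{eq:kappa} we can take $\kappa=\rho_0$, so that $U_k=1$. In \eqref{eq:lambda}, $\omega_1/\omega_{k+1}$ is a polynomial of degree $q(q^k-1)/(q-1)$. Hence $\eta_a=G\omega_1^a$, where $G$ is a polynomial in $z$ of degree at most $qa/(q-1)$.

Choose $N\ge1$ with $p\ell\mid q^N$. Then $\eta_a\omega_{N+1}^{-a}=F(z^\ell)$ for a polynomial $F(t)$, and $J(a)/\ell-1$ is the order of the nonzero function $F'/F$ at $t=\pi^\ell$. For $1\le l\le N$ write $m_l=\lceil q^la/\ell\rceil=q^la/\ell+\xi_l$, and put $\xi=\sum\xi_l$. Since $\omega_1^a$ vanishes to order $q^la$ at $\pi^{1/q^l}$, there is a polynomial $F_1$ with
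\[ F=F_1\prod_{l=1}^N\big(t-\pi^{\ell/q^l}\big)^{m_l},\qquad \deg F_1+\xi=\frac{\deg G}\ell\le\frac{qa}{(q-1)\ell} . \]
In particular $\ell m_1=qa+\ell\xi_1\le q^2a/(q-1)$.

The number $qm_l-m_{l+1}=q\xi_l-\xi_{l+1}$ is a nonnegative integer, and it is positive if $p\nmid m_{l+1}$. As $\xi_N=0$, at most $(q-1)\xi+\xi_1$ indices $l\ge2$ satisfy $p\nmid m_l$. The poles of $F'/F$ are simple, and their number is at most
\[ 1+\deg F_1+(q-1)\xi+\xi_1\le1+\frac{(q-1)\deg G}\ell+\xi_1\le1+m_1 . \]
If $\deg G<qa/(q-1)$, the last inequality is strict, and $F'/F=O(t^{-1})$ at infinity. Otherwise $\deg F=q^{N+1}a/((q-1)\ell)$ is divisible by $p$, and $F'/F=O(t^{-2})$. In both cases $F'/F$ has at most $m_1-1$ finite zeros. So $J(a)\le\ell m_1$.
\end{proof}

\subsection{The exceptional identity}

Let $q=d=2$, so that $\infty$ is the zero of $\wp=\theta^2+\theta+1$. Put $[j]=\theta^{2^j}+\theta$ and $L_j=[1]\cdots[j]$. For $i\ge0$, the space $\wp^iA_{\le i}$ consists of the polynomials in $\theta$ of degree at most $2i$. Carlitz's formula for power sums (see \cite[\S5]{LRT14}) therefore gives
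\[ S_{\le i}(1)=\frac{\wp^i[2i+1]}{[1]L_{2i}},\qquad S_{\le i}(3)=\frac{\wp^{3i}L_{2i+2}}{L_2L_{2i}^4} . \]
For $i\ge1$ and $t=[2i]$, we have
\[ \wp[2i+1]+[2i-1]^2[2i]=\wp(t^2+[1])+t(t+[1])=[1](t^2+t+\wp)=[1]\wp^{4^i}. \]
Hence $S_i(1)=\wp^{4^i+i-1}/L_{2i}$, which also holds for $i=0$. Since $L_2=[1]^2\wp$,
\begin{equation}\label{eq:finite}
S_{i+1}(1)\,S_{\le i}(3)=\frac{\wp^{4^{i+1}+4i}}{L_2L_{2i}^4}=\frac{\wp^3}{[1]^2}\,S_i(4).
\end{equation}
Summing over $i\ge0$ proves \eqref{eq:sporadic}. Raising to powers of $2$ shows that all the values $\zeta_A(2^m,3\cdot2^m)$ are Eulerian.

\subsection{Proof of Theorem \ref{thm:C}(2)}

It remains to prove the converse. Let $d\ge2$, let $\zeta_A(\fs)$ be Eulerian of depth $r\ge2$, and take $j$ and $C_l$ from Proposition \ref{prop:criterion}. Put $(a,b)=(s_{j-1},s_j)$, $\ell=\ell(a)$ and $M=\ell\lceil qa/\ell\rceil$. By Proposition \ref{prop:ineq} and Lemma \ref{lem:zero},
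\[ (q^d-1)a\le b\le M\le\frac{q^2a}{q-1} . \]
This forces $q=d=2$, and then $3a\le b\le M\le4a\le a+b$.

If $M/\ell\ge3$, then $M\le\frac32(M-\ell)<3a$, which is false. So $M$ is $\ell$ or $2\ell$, hence a power of $2$. Suppose that $M<a+b$. Then $0\le M-b<a\le b/3<M$, so $P_b(s)=(1-s)^{M-b}$. This contradicts Proposition \ref{prop:ineq}. Thus $M=4a=a+b$, which means that $a$ is a power of $2$ and $b=3a$.

By \eqref{eq:finite} and \eqref{eq:inj},
\[ C_{j-2}=\big(\wp^3/[1]^2\big)^aB,\qquad B=\eta_1(z^{1/4})^{4a}. \]
Suppose that $j\ge3$. Lemma \ref{lem:chain} applies to $B$ and the pair $(s_{j-2},4a)$, and $\|B^{[0]}\|=1$. So the coefficient of $x^{4a}$ in $B^{[-1]}=(\eta_1^{[-2]})^{4a}$ has absolute value less than $1$. But \eqref{eq:lambda} gives $\eta_1=\omega_1U_1/U_0^2$, where $|U_0|=|U_1|=1$ on the disc. From the product for $\omega_1$, the lowest term of $\eta_1^{[-2]}$ is $cx$ with $|c|=|\pi|^{-3/4}>1$. This is a contradiction.

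So $j=2$. Since $C_0(0)\ne0$, Proposition \ref{prop:criterion} gives $r=2$, and $\fs=(a,3a)$. \qed

\begin{thebibliography}{CCHT25}

\bibitem[AT90]{AT90} G. W. Anderson and D. S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem[CPY19]{CPY19} C.-Y. Chang, M. A. Papanikolas and J. Yu, \emph{An effective criterion for Eulerian multizeta values in positive characteristic}, J. Eur. Math. Soc. \textbf{21} (2019), 405--440.

\bibitem[CCHT25]{CCHT25} T.-W. Chang, S.-Y. Chen, F.-J. Huang and H.-C. Tsui, \emph{On $q$-shuffle relations for multiple Eisenstein series of arbitrary rank in positive characteristic}, arXiv:2504.18879.

\bibitem[Che17]{Che17} H.-J. Chen, \emph{Anderson--Thakur polynomials and multizeta values in positive characteristic}, Asian J. Math. \textbf{21} (2017); arXiv:1506.06463.

\bibitem[CNP21]{CNP21} K. Chung, T. Ngo Dac and F. Pellarin, \emph{Universal families of Eulerian multiple zeta values in positive characteristic}, arXiv:2111.06973.

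\bibitem[Fer18]{Fer18} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier \textbf{68} (2018), 2553--2580.

\bibitem[Fer22]{Fer22} G. H. Ferraro, \emph{A class of functional identities associated to curves over finite fields}, preprint, 2022.

\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[GP18]{GP18} N. Green and M. A. Papanikolas, \emph{Special $L$-values and shtuka functions for Drinfeld modules on elliptic curves}, Res. Math. Sci. \textbf{5} (2018).

\bibitem[Hay79]{Hay79} D. R. Hayes, \emph{Explicit class field theory in global function fields}, in: Studies in algebra and number theory, Academic Press, 1979, 173--217.

\bibitem[LRT14]{LRT14} J. A. Lara Rodr\'iguez and D. S. Thakur, \emph{Zeta-like multizeta values for $\Fq[t]$}, Indian J. Pure Appl. Math. \textbf{45} (2014); arXiv:1312.4928.

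\bibitem[LRT20]{LRT20} J. A. Lara Rodr\'iguez and D. S. Thakur, \emph{Zeta-like multizeta values for higher genus curves}, arXiv:2003.12910.

\bibitem[Mac92]{Mac92} I. G. Macdonald, \emph{Schur functions: theme and variations}, S\'em. Lothar. Combin. \textbf{28} (1992), 5--39.

\bibitem[Ore33]{Ore33} O. Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\bibitem[Pel12]{Pel12} F. Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem[Pel19]{Pel19} F. Pellarin, \emph{The analytic theory of vectorial Drinfeld modular forms}, arXiv:1910.12743.

\bibitem[Tha92]{Tha92} D. S. Thakur, \emph{Drinfeld modules and arithmetic in the function fields}, Internat. Math. Res. Notices (1992), no.~9, 185--197.

\bibitem[Tha04]{Tha04} D. S. Thakur, \emph{Function field arithmetic}, World Scientific, 2004.

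\bibitem[Yu86]{Yu86} J. Yu, \emph{Transcendence and Drinfeld modules}, Invent. Math. \textbf{83} (1986), 507--517.

\end{thebibliography}

\end{document}
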